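\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Smoothing for forced-damped KdV]{A short proof of smoothing for forced and weakly damped KdV on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic Korteweg--de Vries equation with weak damping and a time independent force, for mean-zero data and force in $L^2$. Erdo\u{g}an and Tzirakis proved that the solution differs from the damped Airy evolution by a term that stays bounded in $H^s$ for every $s<1$. We give a short proof based on one pointwise identity and the $L^4$ estimate for the Airy group. It needs no resonance analysis and no estimates in Bourgain spaces. It also reaches the endpoint $s=1$, with a bound that is polynomial in the norms of the data and the force.
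\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial value problem
\begin{align}\label{eq:kdv}
&u_t+u_{xxx}+\gamma u+uu_x=f,\qquad t\in\R,\quad x\in\T=\R/2\pi\mathbb Z,\\
&u(x,0)=u_0(x).\nonumber
\end{align}
Here $\gamma>0$, the force $f$ does not depend on time, and $u_0,f$ belong to $\dot L^2$, the space of real valued functions in $L^2(\T)$ with mean zero. We write $\|\cdot\|$ for the norm of $L^2(\T)$.

For $\gamma=f=0$, global well-posedness in $L^2$ is due to Bourgain \cite{Bou}; a later proof by normal forms is in \cite{BIT}. Bourgain's theory extends to \eqref{eq:kdv}, see \cite{Gou} and Section~\ref{sec:wp}. The solution keeps mean zero, and the energy identity $\frac12\partial_t\|u\|^2+\gamma\|u\|^2=\int fu\,dx$ leads to the familiar bound
\begin{equation}\label{eq:energy}
\|u(t)\|\le e^{-\gamma t}\|u_0\|+\|f\|/\gamma,\qquad t\ge0.
\end{equation}

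Let $L=-\partial_x^3$, and let $S(t)=e^{-\gamma t}e^{tL}$ be the damped Airy group. We prove the following.

\begin{theorem}\label{thm:main}
Let $u$ be the solution of \eqref{eq:kdv} with $u_0,f\in\dot L^2$. Then $u(t)-S(t)u_0\in C(\R;H^1)$, and
\[
\|u(t)-S(t)u_0\|_{H^1}\le C_\gamma\,(1+\|u_0\|+\|f\|)^9,\qquad t\ge0,
\]
where $C_\gamma$ depends only on $\gamma$. In particular, the same conclusions hold in $H^s$ for every $s\in(0,1)$.
\end{theorem}

The case $s\in(0,1)$, with a constant $C(s,\gamma,\|u_0\|,\|f\|)$, is the main theorem of Erdo\u{g}an and Tzirakis \cite[Theorem 1.1]{ET2}. There as here, the uniform bound concerns positive times: for a nonzero stationary solution the left hand side is unbounded as $t\to-\infty$.

At time $T=\gamma^{-1}\log(1+\|u_0\|)$ we have $\|u(T)\|\le1+\|f\|/\gamma$ by \eqref{eq:energy}. Applying the theorem from that time on removes the dependence on the data.

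\begin{corollary}
For $t\ge T$ we have $\|u(t)-S(t-T)u(T)\|_{H^1}\le C_\gamma'(1+\|f\|)^9$.
\end{corollary}

The proof in \cite{ET2} builds on the treatment of the case $\gamma=f=0$ in \cite{ET1}. After a differentiation by parts as in \cite{BIT}, the cubic term is split into resonant and nonresonant parts. The nonresonant part is handled by a trilinear $X^{s,b}$ estimate, which rests on Bourgain's $L^6$ Strichartz inequality, and the resulting local bound is iterated. The same scheme appears in the book \cite{ETbook}, in Oh's work on rougher data \cite{Oh}, and in the recent paper \cite{CXZZ} on time dependent forces. For $\gamma=f=0$, Kappeler, Schaad and Topalov \cite{KST} gain a full derivative by means of Birkhoff coordinates, with the KdV frequencies in place of the Airy frequencies. We are not aware of an earlier proof of the case $s=1$ for \eqref{eq:kdv}.

The motivation in \cite{ET2} was the global attractor, that is, a compact set which is invariant under the flow and attracts all bounded sets. Ghidaglia \cite{Ghi} constructed the attractor for $H^2$ data. Goubet \cite{Gou} constructed it in $\dot L^2$ and showed that it is compact in $H^3$. For data in $H^{-1}$, and further references, see Shan \cite{Shan}. As in \cite{ET2}, smoothing gives both the existence of the attractor and a bound on its size.

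\begin{theorem}\label{thm:attr}
Equation \eqref{eq:kdv} has a global attractor in $\dot L^2$. It is contained in a ball of $H^1$ of radius $C_\gamma'(1+\|f\|)^9$, and it is compact in $H^s$ for every $s\in(0,1)$.
\end{theorem}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Let $U=\partial_x^{-1}u$. We apply the Airy operator to
\[
u_x+\tfrac13Uu+\tfrac1{54}U^3 .
\]
By the product rule, all derivatives of $u$ cancel, and the worst remaining term is $-\frac1{18}u^3$. The dual of the $L^4$ estimate for the Airy group then controls the $H^1$ norm of $u-S(t)u_0$ by the \emph{third} power of a space-time $L^4$ norm of $u$. Conversely, that $H^1$ norm controls the \emph{fourth} power of the same $L^4$ norm. Hence both are bounded.

The two correction terms are normal form transformations in the sense of Shatah \cite{Sha}. The quadratic one is the differentiation by parts of \cite{BIT,ET1,ET2}, written in physical space. Second normal form steps for KdV are also well known \cite{KP,ETZ,BIT}. Ours reflects the identity
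\[
\frac1{k_1}+\frac1{k_2}+\frac1{k_3}=\frac1k+\frac{(k_1+k_2)(k_2+k_3)(k_3+k_1)}{k\,k_1k_2k_3},\qquad k=k_1+k_2+k_3,
\]
a form of the factorization of the resonance function used in \cite{CKSTT}. The point of this note is to remove only the last fraction, which can be done without dividing by the resonance function. What remains is a plain cube, and its resonant and nonresonant parts never have to be separated.

\subsection{Notation}

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\gamma$. The Fourier coefficients of $\phi$ are $\phi_k=\frac1{2\pi}\int_\T\phi\,e^{-ikx}dx$, so that $(e^{tL}\phi)_k=e^{ik^3t}\phi_k$. Time integrals involving $e^{tL}$ are defined coefficient by coefficient. For $\phi\in\dot L^2$, $\partial_x^{-1}\phi$ is the antiderivative with mean zero. A real function $\phi\in H^1$ with mean zero vanishes somewhere, and therefore
\begin{equation}\label{eq:sob}
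\|\phi\|_{L^\infty}\lesssim\|\phi_x\|,\qquad \|\phi\|_{L^\infty}^2\le2\|\phi\|\,\|\phi_x\|.
\end{equation}

\section{Well-posedness and the $L^4$ estimate}\label{sec:wp}

The solution in Theorem~\ref{thm:main} is the one given by the standard theory. We recall the statement from \cite{Bou,Gou}; see also \cite[Section 2.1]{CXZZ}.

\begin{theorem}\label{thm:wp}
For $u_0,f\in\dot L^2$, problem \eqref{eq:kdv} has a distributional solution $u\in C(\R;\dot L^2)$ which, on each bounded time interval, belongs to Bourgain's solution space and is unique there. It depends continuously on $u_0$, satisfies \eqref{eq:energy}, and lies in $L^4_{\loc}(\R\times\T)$.
\end{theorem}

The last property is Bourgain's embedding of his space into $L^4$. We use it only to know that the local $L^4$ norms are finite, and we take no bound for them from the local theory. Indeed, our proof applies to every distributional solution in $C(\R;\dot L^2)\cap L^4_{\loc}$ that satisfies \eqref{eq:energy}.

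The only dispersive estimate we need is the Airy version of Zygmund's inequality \cite{Zyg,Bou}. We include the classical proof.

\begin{lemma}\label{lem:L4}
If $I$ is an interval of length at most $1$, then
\[
\|e^{tL}\phi\|_{L^4(I\times\T)}\le2\|\phi\|,\qquad
\Big\|\int_Ie^{-rL}G(r)\,dr\Big\|\le2\|G\|_{L^{4/3}(I\times\T)}.
\]
\end{lemma}

\begin{proof}
By density we may take $\phi$ to be a trigonometric polynomial. Then
\[
(e^{tL}\phi)^2=\sum_{j,k}\phi_j\phi_k\,e^{i(j+k)x+i(j^3+k^3)t}.
\]
If $n=j+k\ne0$, then $n$ and $j^3+k^3=n^3-3njk$ determine $jk$, and hence the unordered pair $\{j,k\}$. The terms with $j+k=0$ add up to a constant. Parseval's identity in $(t,x)\in\T^2$ gives
\[
\frac1{4\pi^2}\int_{\T^2}|e^{tL}\phi|^4\le2\sum_{j,k}|\phi_j|^2|\phi_k|^2+\Big|\sum_k\phi_k\phi_{-k}\Big|^2\le\frac3{4\pi^2}\|\phi\|^4.
\]
This proves the first inequality, and the second is its dual.
\end{proof}

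\section{Proof of Theorem~\ref{thm:main}}

Put
\[
\Lambda=\partial_t+\partial_x^3,\qquad U=\partial_x^{-1}u,\qquad g=\partial_x^{-1}f-\gamma U+\frac1{4\pi}\|u(t)\|^2 .
\]
Both $U$ and $g$ belong to $C(\R;H^1)$, so they are continuous functions of $(t,x)$. Applying $\partial_x^{-1}$ to \eqref{eq:kdv}, we get
\begin{equation}\label{eq:U}
\Lambda U=g-\tfrac12u^2,\qquad g_x=f-\gamma u.
\end{equation}

\begin{prop}\label{prop:id}
Let $Q=\frac13Uu+\frac1{54}U^3$. In the sense of distributions,
\begin{equation}\label{eq:id}
(\Lambda+\gamma)(u_x+Q)=f_x+R,
\end{equation}
where
\[
R=-\tfrac1{18}u^3-\tfrac1{36}U^2u^2+\tfrac1{18}U^2g+\tfrac13ug+\tfrac13U(f-\gamma u)+\gamma Q.
\]
\end{prop}

\begin{proof}
For any smooth function $U$, with $u=U_x$, the product rule gives
\begin{align*}
\Lambda(U^2)&=2U\Lambda U+6uu_x=2U\Lambda U+3(u^2)_x,\\
\Lambda(U^3)&=3U^2\Lambda U+18Uuu_x+6u^3=3U^2\Lambda U+9(Uu^2)_x-3u^3.
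\end{align*}
The outer equalities hold for our $U$ as well. To see this, mollify $U$ in $(t,x)$. The mollifications converge locally uniformly, their $x$ derivatives converge in $L^4_{\loc}$, and their images under $\Lambda$ converge in $L^2_{\loc}$ by \eqref{eq:U}. So each of the products $U^2$, $U^3$, $U\Lambda U$, $U^2\Lambda U$, $u^2$, $Uu^2$, $u^3$ converges in $L^1_{\loc}$.

Now insert \eqref{eq:U}, and note that $\frac13Uu=\frac16(U^2)_x$. This yields
\begin{align*}
\Lambda u_x&=f_x-\gamma u_x-\tfrac12(u^2)_{xx},\\
\Lambda\big(\tfrac13Uu\big)&=\tfrac13(Ug)_x-\tfrac16(Uu^2)_x+\tfrac12(u^2)_{xx},\\
\Lambda\big(\tfrac1{54}U^3\big)&=\tfrac1{18}U^2g-\tfrac1{36}U^2u^2+\tfrac16(Uu^2)_x-\tfrac1{18}u^3.
\end{align*}
When we add the three lines, the terms $(u^2)_{xx}$ and $(Uu^2)_x$ cancel. Since $(Ug)_x=ug+U(f-\gamma u)$, the sum is \eqref{eq:id}.
\end{proof}

Let $h=(\gamma+\partial_x^3)^{-1}f_x$. Then $h_k=ikf_k/(\gamma-ik^3)$, so $\|h\|\le\|f\|$. By \eqref{eq:id}, we have $(\Lambda+\gamma)(u_x+Q-h)=R$. Here $u_x+Q-h\in C(\R;H^{-1})$, and $R\in L^{4/3}_{\loc}$ because $U,g$ are continuous and $u\in L^4_{\loc}$. We solve this equation for each Fourier coefficient. In terms of the mean-zero function $N(t)=u(t)-S(t)u_0$, the result is
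\begin{equation}\label{eq:duhamel}
N_x(t)=h-Q(t)-S(t)\big(h-Q(0)\big)+\int_0^tS(t-r)R(r)\,dr.
\end{equation}

\medskip\noindent
\emph{Continuity.} Clearly $Q\in C(\R;L^2)$. The integral in \eqref{eq:duhamel} equals $S(t)$ applied to $\int_0^te^{-rL}e^{\gamma r}R(r)\,dr$. By Lemma~\ref{lem:L4}, the increment of the latter over a short interval $I$ has norm at most $2\|e^{\gamma r}R\|_{L^{4/3}(I\times\T)}$, which tends to zero as $I$ shrinks to a point. Hence $N\in C(\R;H^1)$.

\medskip\noindent
\emph{The bound.} Let $m=1+\|u_0\|+\|f\|$. For $t\ge0$, \eqref{eq:energy} and \eqref{eq:sob} give
\[
\|u\|+\|N\|+\|U\|_{L^\infty}\lesssim m,\qquad\|g\|_{L^\infty}\lesssim m^2,\qquad\|Q\|\lesssim m^3.
\]
Consequently, by Young's inequality, we have the pointwise bound
\begin{equation}\label{eq:R}
|R|\lesssim|u|^3+m^2u^2+m^2|u|+m^4+m|f|\lesssim|u|^3+m^6+m|f|.
\end{equation}
Fix $T>0$ and consider the finite quantities
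\[
A=\sup_{0\le t\le T}\|N_x(t)\|,\qquad X=\sup_{I}\|u\|_{L^4(I\times\T)},
\]
where $I$ runs over the subintervals of $[0,T]$ of length at most $1$. On each such interval, \eqref{eq:R} gives $\|R\|_{L^{4/3}(I\times\T)}\lesssim X^3+m^6$. For $t\le T$, cut $[0,t]$ into the intervals $[t-j-1,t-j]\cap[0,t]$, $j\ge0$. On the $j$th interval $e^{-\gamma(t-r)}\le e^{-\gamma j}$. Thus \eqref{eq:duhamel} and the second inequality of Lemma~\ref{lem:L4} imply
\begin{equation}\label{eq:A}
A\lesssim m^3+\sum_{j\ge0}e^{-\gamma j}(X^3+m^6)\lesssim X^3+m^6.
\end{equation}
On the other hand, for $0\le t\le T$, \eqref{eq:sob} gives
\[
\int_\T N^4\,dx\le\|N\|^2\|N\|_{L^\infty}^2\le2\|N\|^3\|N_x\|\lesssim m^3A.
\]
Since $u=S(t)u_0+N$, the first inequality of Lemma~\ref{lem:L4} and \eqref{eq:A} now yield
\[
X^4\lesssim m^4+m^3A\lesssim m^3X^3+m^9.
\]
If $X\ge m^3$, we may divide by $X^3$; in either case $X\lesssim m^3$. Then \eqref{eq:A} gives $A\lesssim m^9$, with a constant independent of $T$. As $N$ has mean zero, $\|N\|_{H^1}\lesssim\|N_x\|$, and the theorem follows. \qed

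\section{Proof of Theorem~\ref{thm:attr}}

We follow \cite[Section 5]{ET2}. Let $\Phi_t$ be the solution map on $\dot L^2$. A continuous semigroup has a global attractor if it has a bounded absorbing set and if $\{\Phi_{t_n}v_n\}$ is precompact whenever $\{v_n\}$ is bounded and $t_n\to\infty$; see \cite[Chapter I]{Tem}. By \eqref{eq:energy}, the closed ball $B_0$ of radius $1+\|f\|/\gamma$ is absorbing. By Theorem~\ref{thm:main}, $\Phi_{t_n}v_n$ is the sum of $S(t_n)v_n$, which tends to zero in $L^2$, and a sequence that is bounded in $H^1$. So it is precompact by Rellich's theorem, and the attractor $\mathcal A$ exists.

By invariance, $\mathcal A\subset B_0$, and for every $t>0$ each $a\in\mathcal A$ has the form $\Phi_tv$ with $v\in B_0$. Theorem~\ref{thm:main} then places $a$ within $L^2$ distance $e^{-\gamma t}(1+\|f\|/\gamma)$ of the closed $H^1$ ball of radius $C_\gamma'(1+\|f\|)^9$ about the origin. This ball is closed in $L^2$, so letting $t\to\infty$ shows that it contains $a$. Finally, a set that is closed in $L^2$ and bounded in $H^1$ is compact in $H^s$ for $s\in(0,1)$. \qed

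\end{document}
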